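\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\hl}{{(0,\infty)}}
\newcommand{\lap}{\mathcal{L}}
\newcommand{\eig}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\thet}{\vartheta}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\var}{Var}

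\begin{document}

\title[Bounded eigenfunctions in half-line]{Bounded eigenfunctions of symmetric L\'evy processes in half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the bounded eigenfunctions of a symmetric L\'evy process, with L\'evy--Khintchine exponent $\Psi$, killed when it leaves $\hl$. Kwa\'snicki constructed such functions for processes with completely monotone jumps. We prove that if $\Psi$ is nondecreasing and differentiable at $\lambda$, then a bounded eigenfunction at the level $\Psi(\lambda)$ exists exactly when $\Psi'(\lambda)>0$. It is unique, it is given by Kwa\'snicki's formula, and it is asymptotic to a sine wave with slowly varying phase. This covers all subordinate Brownian motions. For arbitrary $\Psi$, the dimension of the bounded eigenspace at the level $E$ is at most the number of positive solutions of $\Psi(\lambda)=E$. If the resolvent is absolutely continuous away from the origin, equality holds for almost every $E$ for which this number is finite, with no smoothness assumed of $\Psi$. Exceptional levels do occur, even at a single crossing with positive derivative.
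\end{abstract}

\maketitle

\section{Introduction and statement of main results}
\label{sec:intro}

Kwa\'snicki~\cite{k11} solved the spectral problem in a half-line for symmetric L\'evy processes with exponent $\Psi(\xi)=\psi(\xi^2)$, where $\psi$ is a complete Bernstein function (CBF). For each $\lambda>0$ he found a bounded eigenfunction $\sin(\lambda x+\thet_\lambda)-G_\lambda(x)$ of the killed semigroup, with an explicit Laplace transform and a completely monotone $G_\lambda$. His construction depends on the holomorphic extension of $\psi$ to a slit plane. The remark which closes Section~4.3 of~\cite{k11} points out the difficulty of going further, if only to all subordinate Brownian motions. Below we remove the hypothesis on $\psi$, and we also show that the functions obtained are the only bounded eigenfunctions.

Let $X_t$ be a non-constant symmetric L\'evy process in $\R$, with $\ex_0e^{i\xi X_t}=e^{-t\Psi(\xi)}$. Let $\tau$ be its first exit time from $\hl$, and let $P_t^+f(x)=\ex_x(f(X_t);\,t<\tau)$. For $E\in\C$ we put
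\begin{align*}
 \eig(E)&=\{F\in L^\infty(\hl): P_t^+F=e^{-tE}F\text{ for all }t>0\},\\
 N(E)&=\#\{\lambda>0:\Psi(\lambda)=E\}.
\end{align*}
Thus $\eig(E)$ is the eigenspace of the $L^\infty$ generator for the eigenvalue $-E$. Our first result extends Theorem~1.1 of~\cite{k11}.

\begin{thm}
\label{th:monotone}
Suppose that $\Psi$ is nondecreasing on $\hl$ and differentiable at $\lambda>0$. If $\Psi'(\lambda)=0$, then $\eig(\Psi(\lambda))=\{0\}$. If $\Psi'(\lambda)>0$, the following statements hold, with
\[
 \ell_\lambda(\zeta)=\log\frac{\Psi'(\lambda)(\lambda^2-\zeta^2)}{2\lambda(\Psi(\lambda)-\Psi(\zeta))}\,.
\]
\begin{enumerate}
\item[(a)] The space $\eig(\Psi(\lambda))$ is spanned by one bounded continuous function $F_\lambda$, and
\begin{equation}
\label{eq:lf}
 \lap F_\lambda(u)=\frac{\lambda}{\lambda^2+u^2}\exp\left(\frac1\pi\int_0^\infty\frac{u\,\ell_\lambda(\zeta)}{u^2+\zeta^2}\,d\zeta\right),\qquad \real u>0.
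\end{equation}
We have $P^+_tF_\lambda(x)=e^{-t\Psi(\lambda)}F_\lambda(x)$ for all $t,x>0$. If $\Psi$ is unbounded, then $F_\lambda(0^+)=0$.
\item[(b)] As $x\to\infty$, $F_\lambda(x)=\sin(\lambda x+\thet_\lambda(x))+o(1)$, where
\[
 \thet_\lambda(x)=-\frac1\pi\int_{\{\zeta>0:\,|\zeta-\lambda|>1/x\}}\frac{\lambda\,\ell_\lambda(\zeta)}{\lambda^2-\zeta^2}\,d\zeta .
\]
\item[(c)] If $\Psi\in C^1(\hl)$ and $\Psi'(\xi)\le K\Psi'(\zeta)$ whenever $1/2\le\xi/\zeta\le2$, then $\|F_\lambda\|_\infty$ is bounded by a constant which depends only on $K$.
\item[(d)] The function $\sin(\lambda x+\thet)-F_\lambda(x)$ is completely monotone for some $\thet\in\R$ if and only if $\psi(s)=\Psi(\sqrt s)$ is a CBF.
\end{enumerate}
\end{thm}

For a subordinate Brownian motion, $\Psi$ is smooth and $\Psi'>0$ on $\hl$. Hence the theorem applies to every $\lambda>0$, and $\thet_\lambda(x)$ converges to the phase shift given by the formula of~\cite{k11}. The processes of~\cite{k11} satisfy the condition in~(c) with $K=8$. Some condition is needed there, by Example~\ref{ex:gauss}. Part~(d) shows that complete monotonicity of $G_\lambda$ is the part of Kwa\'snicki's theorem which admits no extension.

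We now drop monotonicity. For the existence part we assume that
\begin{equation}
\label{eq:A}
 \int_0^\infty e^{-t}\,\pr_0(X_t\in dx)\,dt\ \text{ is absolutely continuous on }\R\setminus\{0\}. \tag{A}
\end{equation}
This is true when $X_t$ has transition densities, when it is a compound Poisson process with a jump density, and when $\Psi$ is nondecreasing (see Section~\ref{subsec:monotone}). Under~\eqref{eq:A} the limit $\Psi(\infty)\in(0,\infty]$ exists, by the Riemann--Lebesgue lemma. We call a solution $\lambda>0$ of $\Psi(\lambda)=E$ \emph{simple} if $\Psi'(\lambda)$ exists and is nonzero, and the variation of $\Psi$ on $[\lambda-r,\lambda+r]$ is $O(r)$ as $r\to0^+$.

\begin{thm}
\label{th:general}
\begin{enumerate}
\item[(a)] For every symmetric L\'evy process and every $E\in\C$ we have $\dim\eig(E)\le N(E)$.
\item[(b)] Assume~\eqref{eq:A}. For almost every $E>0$ such that $N=N(E)$ is finite,
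\[
 \dim\eig(E)=N(E).
\]
If $\lambda_1,\dots,\lambda_N$ are the positive solutions of $\Psi(\lambda)=E$, then $\eig(E)$ consists of the functions $F$ such that
\begin{equation}
\label{eq:lfN}
 \lap F(u)=\frac{p(u)}{\prod_j(\lambda_j^2+u^2)}\exp\left(\frac1\pi\int_0^\infty\frac{u}{u^2+\zeta^2}\log\frac{\prod_j|\lambda_j^2-\zeta^2|}{|E-\Psi(\zeta)|}\,d\zeta\right)
\end{equation}
for a polynomial $p$ of degree less than $N$. These functions are continuous, they satisfy $P_t^+F(x)=e^{-tE}F(x)$ for all $t,x>0$, and $F(0^+)=0$ if $\Psi$ is unbounded.
\item[(c)] Assume~\eqref{eq:A}. The conclusions of~(b) hold for every $E>0$ such that $E\ne\Psi(\infty)$, $N(E)<\infty$ and all $\lambda_j$ are simple. In this case, as $x\to\infty$,
\begin{equation}
\label{eq:asymp}
 F(x)=\frac1x\sum_{\beta=\pm\lambda_1,\dots,\pm\lambda_N}\lap F(i\beta+1/x)\,e^{i\beta x}+o(1).
\end{equation}
\end{enumerate}
\end{thm}

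No regularity of $\Psi$ is assumed in~(b). Under~\eqref{eq:A} the positive solutions of $\Psi(\lambda)=E$ form a compact subset of $\hl$ when $E\ne0,\Psi(\infty)$. Banach's indicatrix theorem therefore gives the following statement. It covers, among others, all unimodal processes (Example~\ref{ex:unimodal}).

\begin{cor}
\label{cor:bv}
If~\eqref{eq:A} holds and $\Psi$ has locally bounded variation on $\hl$, then $\dim\eig(E)=N(E)<\infty$ for almost every $E>0$.
\end{cor}

Formula~\eqref{eq:lf} makes sense for many non-monotone exponents which cross a level once, with positive derivative. It is natural to hope that it always defines a bounded eigenfunction. This is false, so the condition on the variation cannot be omitted from Theorem~\ref{th:general}(c).

\begin{thm}
\label{th:counter}
There are a symmetric L\'evy process with transition densities and a level $E>0$ such that $\lambda=1$ is the only positive solution of $\Psi(\lambda)=E$, $\Psi'(1)$ exists and is positive, and yet $\eig(E)=\{0\}$.
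\end{thm}

\begin{rem}
Two questions remain open. We do not know whether $\dim\eig(E)=\infty$ for almost every $E$ with $N(E)=\infty$; under~\eqref{eq:A} this concerns only exponents which are not of locally bounded variation. Nor do we know whether~\eqref{eq:A} can be omitted from Theorem~\ref{th:general}(b).
\end{rem}

Completeness of the eigenfunctions of~\cite{k11} was proved in~\cite{kmr13a}. The construction was later extended to non-symmetric stable processes~\cite{kk18}, to non-symmetric processes with completely monotone jumps~\cite{k22}, and to Toeplitz matrices with completely monotone entries~\cite{kw26}. All these works rely on complete monotonicity. For general increasing $\Psi$, the right-hand side of~\eqref{eq:lf} occurs in the formulae for Laplace transforms in~\cite{cm19,kmr13}. The cases of a vanishing derivative and of several solutions were raised in~\cite{k12}, for the related process killed at the origin.

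The formulae themselves have older relatives. Ismagilov~\cite{i63} and Rosenblum~\cite{r65} determined the $L^2$ spectral multiplicity of self-adjoint Toeplitz operators, and~\eqref{eq:lfN} is the half-plane counterpart of the generalized eigenfunctions of that theory; see~\cite{sy19}. Those are holomorphic functions in the transform variable. What we add is that their inverse transforms are bounded, solve the eigenvalue equation pointwise, and exhaust its bounded solutions. Wiener--Hopf equations whose symbol has real zeros are classical when the zeros can be divided out within the Wiener algebra~\cite{p78}, which is not assumed here. For the so-called supercritical equation, completely monotone kernels were treated in~\cite{ee96}, and a solution of growth $O(x)$ was obtained in~\cite{a04} for a class of convex kernels.

Section~\ref{sec:pre} reduces the problem to a Wiener--Hopf equation whose kernel is a finite measure. Section~\ref{sec:transform} contains the estimate which takes the place of holomorphic extension. Theorems~\ref{th:monotone} and~\ref{th:general} are proved in Section~\ref{sec:eigen}. Section~\ref{sec:examples} gives examples and the proof of Theorem~\ref{th:counter}.

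\section{Preliminaries}
\label{sec:pre}

\subsection{Transforms and the Wiener algebra}

Functions on $\hl$ are extended by zero to $\R$. We write $\lap f(u)=\int e^{-ux}f(x)dx$, $\hat f(\xi)=\int e^{-i\xi x}f(x)dx$ and $\check f(x)=f(-x)$, and likewise for measures. The \emph{spectrum} of a tempered distribution is the support of its Fourier transform. If $Y\in L^\infty(\R)$ and $m$ is a finite measure, the spectrum of $m*Y$ lies in the support of $\hat m$. We use Carleman's theorem (\cite{abhn}, Section~4.8): the function equal to $\int_0^\infty e^{-ux}Y(x)dx$ for $\real u>0$, and to $-\int_{-\infty}^0e^{-ux}Y(x)dx$ for $\real u<0$, extends holomorphically across every point $i\xi$ such that $\xi$ is outside the spectrum of $Y$.

Let $\W=\{c+\hat f:c\in\C,\ f\in L^1(\R)\}$. A function is \emph{locally in $\W$} at a point of $\R\cup\{\infty\}$ if near that point it agrees with an element of $\W$. Smooth functions and Fourier transforms of finite measures are locally in $\W$ on $\R$. By the Wiener--L\'evy theorem, this property passes to the reciprocal and to a local logarithm of a function which is nonzero at the point in question. A function which is locally in $\W$ at all points of $\R\cup\{\infty\}$ belongs to $\W$. See~\cite{kat}, Chapter~VIII.

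For an even function $g$ with $\int|g(\zeta)|(1+\zeta^2)^{-1}d\zeta<\infty$, put
\[
 h_g(u)=\frac2\pi\int_0^\infty\frac{u\,g(\zeta)}{u^2+\zeta^2}\,d\zeta,\qquad\real u>0.
\]
Then
\begin{equation}
\label{eq:hprime}
 h_g'(u)=-\frac1\pi\int_\R\frac{g(\zeta)}{(u-i\zeta)^2}\,d\zeta .
\end{equation}
If $g$ is real, $\real h_g$ is the Poisson integral of $g$. Hence the boundary values satisfy
\begin{equation}
\label{eq:factor}
 h_g(i\xi)+h_g(-i\xi)=2g(\xi)\quad\text{a.e.}
\end{equation}
We have $h_g=g$ for constant $g$, and $h_g(u)=\log(1+u)$ for $g(\zeta)=\frac12\log(1+\zeta^2)$. If $g=c+\hat f\in\W$ is even, possibly complex, then $h_g=c+2\lap(f\ind_\hl)$. In this case~\eqref{eq:factor} holds everywhere, and $e^{\pm h_g}$ are Laplace transforms of finite complex measures on $[0,\infty)$ which are absolutely continuous on $\hl$.

The next lemma is immediate from the sub-mean value property.

\begin{lem}
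\label{lem:mean}
If $s$ is subharmonic in the disc with centre $u$ and radius $\rho$, and $s(v)\le M|\real v|^{-1/2}$ there, then $s(u)\le CM\rho^{-1/2}$ with an absolute constant $C$.
\end{lem}

\subsection{Killed process and a Wiener--Hopf equation}

Fix $E\in\C$ and $q>0$ with $q+\real E>0$. Let $T$ be an independent exponential time with rate $q$. Under $\pr_0$, let $k$ be the law of $X_T$ and let $\mu$ be the law of $\sup_{t\le T}X_t$. By the Wiener--Hopf factorization (\cite{sato}, Section~45) and symmetry, the variables $-\inf_{t\le T}X_t$ and $X_T-\inf_{t\le T}X_t$ are independent, and both have law $\mu$. Thus $k=\mu*\check\mu$. The Baxter--Donsker formula~\cite{bd57} reads
\begin{equation}
\label{eq:bd}
 \lap\mu=\exp(-h_{g_0}),\qquad g_0=\tfrac12\log(1+\Psi/q).
\end{equation}
In particular $\mu(\{0\})=0$ if $\Psi(\infty)=\infty$. The law $\mu$ is infinitely divisible, with no drift and with L\'evy measure $\int_0^\infty t^{-1}e^{-qt}\pr_0(X_t\in dy)dt$ on $\hl$. Under~\eqref{eq:A} this measure has no atoms, so $\mu$ has no atoms in $\hl$ (use Theorem~27.4 of~\cite{sato} when it is infinite).

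By quasi-left-continuity, $\{T<\tau\}=\{\inf_{t\le T}X_t>0\}$ almost surely under $\pr_x$. Therefore, for bounded Borel $f$ and all $x>0$,
\begin{equation}
\label{eq:resolvent}
 q\int_0^\infty e^{-qt}P_t^+f(x)\,dt=\mu*(\ind_\hl\,(\check\mu*f))(x).
\end{equation}
Define a finite measure $\alpha$ and its symbol $a$ by
\[
 \alpha=\delta_0-(1+E/q)k,\qquad a(\xi)=\hat\alpha(\xi)=\frac{\Psi(\xi)-E}{\Psi(\xi)+q}\,.
\]

\begin{lem}
\label{lem:reduction}
The map $H\mapsto F=\mu*H$ is a bijection from the space of solutions $H\in L^\infty(\hl)$ of
\begin{equation}
\label{eq:wh}
 \alpha*H=0\quad\text{a.e.\ on }\hl
\end{equation}
onto $\eig(E)$. If~\eqref{eq:wh} holds at every $x>0$, then so does $P_t^+F=e^{-tE}F$.
\end{lem}

\begin{proof}
The condition $F\in\eig(E)$ is equivalent to $F=(q+E)\int_0^\infty e^{-qt}P_t^+F\,dt$. One implication is clear. Conversely, this identity gives $P^+_tF=(q+E)e^{qt}\int_t^\infty e^{-qs}P_s^+F\,ds$. Pairing with an integrable function, or evaluating at a point, we obtain a function of $t$ which solves $y'=-Ey$.

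Let $c=1+E/q$. By~\eqref{eq:resolvent}, the identity means that $F=\mu*H$ with $H=c\ind_\hl(\check\mu*F)$. This implies $H=c\ind_\hl(k*H)$, which is~\eqref{eq:wh}. Conversely, if $H$ solves~\eqref{eq:wh} and $F=\mu*H$, then $c\ind_\hl(\check\mu*F)=H$.
\end{proof}

\begin{lem}
\label{lem:abel}
Let $H\in L^\infty(\R)$, $D=\alpha*H$ and $a(\beta)=0$. Then, for either sign,
\[
 \lim_{\eta\to0^+}\eta\int_{\{\pm x>0\}}e^{-\eta|x|-i\beta x}D(x)\,dx=0 .
\]
\end{lem}

\begin{proof}
Let $f(x)=\eta e^{-\eta|x|-i\beta x}\ind_{\{\pm x>0\}}$. Since $\int e^{-i\beta z}\alpha(dz)=0$, the expression under the limit equals
\[
 \iint H(y)\bigl(f(y+z)-e^{-i\beta z}f(y)\bigr)\,dy\,\alpha(dz).
\]
Its modulus is at most $2\|H\|_\infty\int\min(1,\eta|z|)\,|\alpha|(dz)$, which tends to zero.
\end{proof}

\section{Transformation of the exponent}
\label{sec:transform}

In this section we invert Laplace transforms of the form $e^{-h_g(u)}/(u-i\beta)$. The value at $x$ is estimated by the integral of the derivative over the line $\real u=1/x$, as in the classical coefficient estimates for univalent functions.

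Let $Z\subset\R$ be finite, nonempty and symmetric, with distinct points at least $4\delta$ apart, and let $d(\zeta)=\dist(\zeta,Z)$. A compact interval $I$ is a \emph{Whitney interval} if $\dist(I,Z)\ge|I|>0$. For $\beta\in Z$, let $w_\beta$ be a nonincreasing function on $\hl$, equal to $1$ on $[\delta,\infty)$, such that $r^{1/3}w_\beta(r)$ is nondecreasing. Put $w(\zeta)=\max_\beta w_\beta(|\zeta-\beta|)$. For Theorem~\ref{th:monotone} and Theorem~\ref{th:general}(c) only the case $w=1$, $g_2=0$ of the next lemma is needed.

\begin{lem}
\label{lem:key}
Let $g=g_1+g_2$, where $g_1,g_2$ are real, even and continuous on $\R\setminus Z$. Suppose that, for some $V\ge1$,
\begin{enumerate}
\item[(i)] $g\ge\log w$;
\item[(ii)] $\var(g_1;I)\le V\max_Iw$ for every Whitney interval $I$;
\item[(iii)] $|g_1(\beta+r)-g_1(\beta-r)|\le Vw_\beta(r)$ for $\beta\in Z$ and $0<r\le\delta$;
\item[(iv)] $|g_2|\le V$ and $\int_\R|g_2(\zeta)|\,(d(\zeta)w(\zeta))^{-1}d\zeta\le V$.
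\end{enumerate}
Write $h=h_g$ and let $\beta\in Z$. Then $e^{-h(u)}/(u-i\beta)$ is the Laplace transform of a continuous function $H_\beta$ on $\hl$, and $|H_\beta|\le CV$, where $C$ depends only on $Z$ and $\delta$.

If in addition $w=1$, $g_2=0$ and $g$ is continuous at $\beta$, then for every finite complex measure $m$ on $[0,\infty)$,
\begin{equation}
\label{eq:keyasymp}
 m*H_\beta(x)=\lap m(i\beta)\,e^{-h(i\beta+1/x)}e^{i\beta x}+o(1)\qquad\text{as }x\to\infty .
\end{equation}
\end{lem}

\begin{proof}
By~(ii) and~(iv), $g=O(d^{-1/3})$ near $Z$ and $g=O(\log|\zeta|)$ at infinity, so $h$ is well defined. By~(i), $|e^{-h}|\le1$. Fix $\eta>0$ and write
\[
 u=\eta+i\xi,\qquad\br s=1+|s|/\eta,\qquad w^\eta(\zeta)=\max_{\beta'\in Z}w_{\beta'}\bigl(\max(|\zeta-\beta'|,\eta)\bigr).
\]
Note that $w^\eta\le w$, with equality where $d\ge\eta$.

\emph{Step 1: the size of $e^{-h}$.} The two monotonicity properties of $w_{\beta'}$ give $w^\eta(\zeta)\le\br{\zeta-\xi}^{1/3}w^\eta(\xi)$ for all $\zeta,\xi$. Hence $g(\zeta)\ge\log w^\eta(\xi)-\frac13\log\br{\zeta-\xi}$. Taking the Poisson integral, we obtain $\real h(u)\ge\log w^\eta(\xi)-C$. Therefore
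\begin{equation}
\label{eq:gain}
 |e^{-h(u)}|\le\frac{C\br{\zeta-\xi}^{1/3}}{w^\eta(\zeta)}\qquad\text{for all }\zeta,\xi\in\R .
\end{equation}

\emph{Step 2: regularization of $g_1$.} Let $U=\{d<\eta\}$ if $\eta\le\delta$. If $\eta>\delta$, let $U=(-L\eta,L\eta)$ with $L=1+\max Z/\delta$. In both cases $U\supset\{d<\eta\}$. Let $\tilde g=g_1$ outside $U$. On each component of $U$, let $\tilde g$ be the value of $g_1$ at the right endpoint. Put
\[
 \varrho(d\zeta)=|d\tilde g(\zeta)|+\eta^{-1}|g_1(\zeta)-\tilde g(\zeta)|\,d\zeta .
\]
We claim that
\begin{equation}
\label{eq:rho}
 \int_\R\br{\zeta-\beta}^{-1/3}\,\frac{\varrho(d\zeta)}{w^\eta(\zeta)}\le CV .
\end{equation}

For $j\ge0$, the set $\{2^j\eta\le d\le2^{j+1}\eta\}$ is covered by at most $C$ Whitney intervals, on each of which $w=w^\eta$ varies by a bounded factor and $\br{\zeta-\beta}\ge2^j$. By~(ii), the variation of $g_1$ on this set contributes at most $CV2^{-j/3}$ to~\eqref{eq:rho}. The jumps of $\tilde g$ at the left endpoints of the components of $U$ contribute at most $CV$, by~(iii) if $\eta\le\delta$. If $\eta>\delta$ there is no jump, since $g_1$ is even. It remains to check that
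\begin{equation}
\label{eq:chain}
 |g_1-\tilde g|\le CVw^\eta\,(\eta/d)^{1/3}\quad\text{on }U\setminus Z,
\end{equation}
because $\int_U(\eta/d)^{1/3}d\zeta\le C\eta$.

Let $\eta\le\delta$ and $|\zeta-\beta'|=r<\eta$, where $\beta'\in Z$. Join $\zeta$ to the nearer endpoint by Whitney intervals at distances $2^jr$ from $\beta'$, and use $w_{\beta'}(2^jr)\le(\eta/(2^jr))^{1/3}w_{\beta'}(\eta)$. Together with~(iii), this gives~\eqref{eq:chain}. Now let $\eta>\delta$; by evenness we may take $\zeta\ge0$. If $d(\zeta)<\delta$, the same chain leads to a point with $d=\delta$ at the cost of $CV(\delta/d(\zeta))^{1/3}$. From there, or from $\zeta$ itself if $d(\zeta)\ge\delta$, we reach $L\eta$ through at most $C\log(2+\eta/d(\zeta))$ Whitney intervals on which $w=1$, passing over points of $Z$ by~(iii) with $r=\delta$. Since $d\le C\eta$ on $U$, we again obtain~\eqref{eq:chain}.

\emph{Step 3: the integral of the derivative.} In~\eqref{eq:hprime} write $g=\tilde g+(g_1-\tilde g)+g_2$, and integrate by parts in the first term. This gives
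\[
 |h'(u)|\le\frac C\eta\int_\R\frac{\varrho(d\zeta)}{\br{\zeta-\xi}}+\frac C{\eta^2}\int_\R\frac{|g_2(\zeta)|}{\br{\zeta-\xi}^2}\,d\zeta .
\]
We multiply by $|e^{-h(u)}|$, apply~\eqref{eq:gain} under the integrals, and use the elementary bounds
\begin{align*}
 \int_\R\br{\xi-\beta}^{-3/4}\br{\zeta-\xi}^{-2/3}d\xi&\le C\eta\,\br{\zeta-\beta}^{-5/12},\\
 \int_\R\br{\xi-\beta}^{-1}\br{\zeta-\xi}^{-5/3}d\xi&\le C\eta\,\br{\zeta-\beta}^{-1}.
\end{align*}
By~\eqref{eq:rho} and~(iv),
\begin{equation}
\label{eq:line}
 \int_\R\frac{|e^{-h(u)}h'(u)|}{\br{\xi-\beta}}\,d\xi\le CV+C\int_\R\frac{|g_2(\zeta)|}{(\eta+d(\zeta))w^\eta(\zeta)}\,d\zeta\le CV .
\end{equation}
If $g_2=0$, the same bound holds with $\br{\xi-\beta}^{3/4}$ in the denominator.

\emph{Step 4: inversion.} The function $f(u)=e^{-h(u)}/(u-i\beta)$ is in the Hardy space $H^2$ of each half-plane $\real u>\eta$. So it is the Laplace transform of a function $H_\beta$ on $\hl$, and $-f'$ is the Laplace transform of $xH_\beta(x)$. By~\eqref{eq:line}, $f'$ is integrable on vertical lines. Thus $H_\beta$ is continuous, and the inversion formula holds on each of these lines. Taking $\eta=1/x$, $u=i\beta+\eta v$ and $v=1+iy$, we obtain
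\begin{equation}
\label{eq:inversion}
 H_\beta(x)=\frac{e^{i\beta x}}{2\pi}\int_\R e^{v}e^{-h(u)}\left(\frac1{v^2}+\frac{\eta h'(u)}v\right)dy .
\end{equation}
Now~\eqref{eq:line} gives $|H_\beta(x)|\le CV$.

Under the additional hypotheses, the last sentence of Step~3 shows that the region $|y|>R$ contributes $O(R^{-1/4})$ to~\eqref{eq:inversion}, uniformly in $\eta$. Moreover, as $\eta\to0^+$,
\[
 \eta h'(i\beta+\eta v)=-\frac1\pi\int_\R\frac{g(\beta+\eta s)-g(\beta)}{(v-is)^2}\,ds\longrightarrow0
\]
locally uniformly in $\real v>0$. Hence also $h(i\beta+\eta v)-h(i\beta+\eta)\to0$ locally uniformly. Since $\int_\R e^vv^{-2}dy=2\pi$, we obtain~\eqref{eq:keyasymp} for $m=\delta_0$. The general case follows by dominated convergence, because $h(i\beta+1/(x-z))-h(i\beta+1/x)\to0$ for fixed $z$.
\end{proof}

\section{Derivation of the formula for eigenfunctions}
\label{sec:eigen}

Unless stated otherwise, $Z=\{\xi\in\R:\Psi(\xi)=E\}$ is the zero set of $a$.

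\subsection{Upper bound for the dimension}
\label{subsec:upper}

Let $H$ be a bounded solution of~\eqref{eq:wh}, so that $D=\alpha*H$ is bounded and supported in $(-\infty,0]$. Put $A(u)=\lap H(u)$ for $\real u>0$ and $B(u)=\lap D(u)$ for $\real u<0$. Both functions are bounded by $C/|\real u|$.

\begin{lem}
\label{lem:boundary}
The functions $A$ and $B$ extend continuously to $i(\R\setminus Z)$, and $B(i\xi)=a(\xi)A(i\xi)$ there. In particular, $B=0$ implies $H=0$.
\end{lem}

\begin{proof}
Let $\xi_0\notin Z$. Choose an even $g\in\W$ such that $e^{2g}=a$ near $\pm\xi_0$, and let $m_\pm$ be the measures with Laplace transforms $e^{\pm h_g}$. Consider the bounded function
\[
 Y=m_+*H-\check m_-*D=(m_+-\check m_-*\alpha)*H .
\]
By~\eqref{eq:factor}, the Fourier transform of the measure in parentheses vanishes near $\xi_0$. The function $m_+*H$ is supported in $[0,\infty)$, and $\check m_-*D$ in $(-\infty,0]$. By Carleman's theorem, $e^{h_g(u)}A(u)$ and $e^{-h_g(-u)}B(u)$ continue each other holomorphically near $i\xi_0$. This and~\eqref{eq:factor} prove the first statement. If $B=0$, then $A$ vanishes on a segment of the imaginary axis, and so $A=0$.
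\end{proof}

The product used in the next proof is suggested by the usual proof of Coburn's lemma for Toeplitz operators~\cite{c66}.

\begin{proof}[Proof of Theorem~\ref{th:general}(a)]
We may assume that $N=N(E)<\infty$. Put $\Phi(u)=A(u)B(-u)$ for $\real u>0$. By Lemma~\ref{lem:boundary}, $\Phi$ has continuous boundary values
\[
 \Phi(i\xi)=a(\xi)A(i\xi)A(-i\xi),\qquad\xi\notin Z,
\]
and these are even in $\xi$. Setting $\Phi(-u)=\Phi(u)$, we obtain a holomorphic function on $\C\setminus iZ$ with $|\Phi(u)|\le C|\real u|^{-2}$. Lemma~\ref{lem:mean}, applied to $|\Phi|^{1/4}$, gives $|\Phi(u)|\le C\dist(u,iZ)^{-2}$; for empty $Z$ it gives $\Phi=0$. So $\Phi$ is rational and vanishes at infinity.

By Lemma~\ref{lem:abel}, $\Phi(i\beta+\eta)=o(\eta^{-2})$ for $\beta\in Z$, so all poles are simple. As $\Phi$ is even, there is no pole at $0$. Hence
\begin{equation}
\label{eq:phi}
 \Phi(u)=\frac{P(u^2)}{\prod_{j=1}^N(u^2+\lambda_j^2)}\,,\qquad\deg P<N .
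\end{equation}
If $\dim\eig(E)>N$, Lemma~\ref{lem:reduction} provides a nonzero solution $H$ with $A(1)=\dots=A(N)=0$. Then $P=0$, so $A=0$ or $B=0$. In either case $H=0$, a contradiction.
\end{proof}

\begin{prop}
\label{prop:critical}
We have $\eig(E)=\{0\}$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\Psi=E$ on an interval of positive length;
\item[(b)] $Z=\{-\lambda,\lambda\}$ with $\lambda>0$, and $\Psi'(\lambda)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
In case~(a) the spectrum of $D$ omits an interval, and $D=0$ on $\hl$. Carleman's theorem gives $B=0$, and so $H=0$.

In case~(b), $E$ is real, so we may take $H$ real. By~\eqref{eq:phi},
\[
 |B(i\xi)|^2=|a(\xi)\Phi(i\xi)|\longrightarrow0\qquad\text{as }\xi\to-\lambda .
\]
Let $M$ exceed the supremum of $|B(i\xi)|^{1/2}$ for $\xi$ near $-\lambda$. The function $\max(|B|^{1/2}-M,0)$, extended by zero to $\real u\ge0$, is subharmonic in a punctured disc about $-i\lambda$. By Lemma~\ref{lem:mean}, $B(u)=O(|u+i\lambda|^{-1})$ near $-i\lambda$. The Phragm\'en--Lindel\"of principle now shows that $B$ is bounded in a half-disc centred at $-i\lambda$. There it is the Poisson integral of its boundary values, so $B(u)\to0$ as $u\to-i\lambda$. Thus $\Phi(i\lambda+\eta)=o(1/\eta)$. By~\eqref{eq:phi}, $\Phi=0$, and so $H=0$.
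\end{proof}

\subsection{Formula for eigenfunctions}
\label{subsec:formula}

\begin{defin}
\label{def:adm}
Let $\lambda>0$ be an isolated solution of $\Psi(\lambda)=E$ at which $\Psi-E$ changes sign, and let $\gamma(s)=\frac12\log(|\Psi(\lambda+s)-E|/|s|)$. We call $\lambda$ \emph{admissible} if there are a nonincreasing function $w\ge1$ with $r^{1/3}w(r)$ nondecreasing, and a decomposition $\gamma=\gamma_1+\gamma_2$ into functions continuous in a punctured neighbourhood of $0$, such that:
\begin{enumerate}
\item[(i)] $\gamma(\pm r)\ge\log w(r)-C$ for small $r>0$;
\item[(ii)] $\var(\gamma_1;\pm[r,2r])+|\gamma_1(r)-\gamma_1(-r)|\le Cw(r)$ for small $r>0$;
\item[(iii)] near $0$, $\gamma_2$ is bounded and $|\gamma_2(s)|/(|s|w(|s|))$ is integrable.
\end{enumerate}
\end{defin}

A simple solution is admissible with $w=1$ and $\gamma_2=0$. Indeed, $\gamma$ is then continuous at $0$, and the variation of $\log|\Psi-E|$ on $\lambda\pm[r,2r]$ is at most the variation of $\Psi$ divided by $\min|\Psi-E|$, which is bounded. Therefore the next result contains Theorem~\ref{th:general}(c).

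\begin{prop}
\label{prop:existence}
Assume~\eqref{eq:A}. Let $E>0$, $E\ne\Psi(\infty)$ and $N(E)<\infty$, and suppose that all $\lambda_j$ are admissible. Then the conclusions of Theorem~\ref{th:general}(b) hold. If all $\lambda_j$ are simple, then~\eqref{eq:asymp} holds as well.
\end{prop}

\begin{proof}
By Theorem~\ref{th:general}(a), we may assume that $N\ge1$, and it suffices to construct $F$ for each polynomial $p$. Take $q=1$. Since $a$ changes sign at each point of $Z$, we can write
\begin{equation}
\label{eq:g}
 a(\xi)=\sigma(i\xi)e^{2g(\xi)},\qquad\sigma(u)=\pm\frac{\prod_j(u^2+\lambda_j^2)}{(1-u^2)^N}\,,
\end{equation}
with a fixed sign and a real even $g$. Put
\[
 R(u)=\frac{(1+u)^Np(u)}{\prod_j(u^2+\lambda_j^2)}=\sum_{\beta\in Z}\frac{c_\beta}{u-i\beta}\,,\qquad A(u)=R(u)e^{-h_g(u)} .
\]

\emph{Step 1: $A$ is the Laplace transform of a bounded function.} Let $\delta$ be small, and let $\chi$ be a smooth cut-off function, supported in $(-\delta,\delta)$ and equal to $1$ near $0$. Let $\gamma^j$ be the function $\gamma$ of Definition~\ref{def:adm} at $\lambda_j$, and put
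\[
 g_*(\zeta)=C_0+\sum_j(\chi\gamma^j)(|\zeta|-\lambda_j).
\]
For large $C_0$ this function satisfies the hypotheses of Lemma~\ref{lem:key}, with $w_{\pm\lambda_j}(r)=w(\min(r,\delta))/w(\delta)$, where $w$ is the weight at $\lambda_j$.

Near $Z$ the difference $g-g_*$ is the sum of a smooth function and $\frac12\log\hat k$. On $\R\setminus Z$ both $g$ and $g_*$ are locally in $\W$. The same is true at infinity, because $a\in\W$ by~\eqref{eq:A}, and $a(\infty)\ne0$. So $g-g_*\in\W$, and $\exp(-h_{g-g_*})=\lap m$ for a finite measure $m$ on $[0,\infty)$ which is absolutely continuous on $\hl$. By Lemma~\ref{lem:key} for $g_*$, we have $A=\lap H$, where
\[
 H=\sum_{\beta\in Z}c_\beta\,m*H_\beta
\]
is bounded and continuous on $\hl$.

\emph{Step 2: $H$ solves~\eqref{eq:wh}.} For $\real u<0$ let
\[
 B_0(u)=\sigma(u)R(u)e^{h_g(-u)}=\pm\frac{p(u)}{(1-u)^N}\,e^{h_g(-u)} .
\]
Since $a$ is bounded, $e^{2g(\zeta)}\le C\prod_{\beta\in Z}|1+(i\zeta-i\beta)^{-1}|$. Taking the Poisson integrals of the logarithms, we get
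\[
 |B_0(u)|\le C(1+|u|)^{-1}\bigl(1+\dist(u,iZ)^{-1/2}\bigr).
\]
Hence $B_0$ is in the Hardy space $H^{3/2}$ of the left half-plane. By the Hausdorff--Young and Paley--Wiener theorems (\cite{duren}, Chapter~11), $B_0(i\xi)$ is the Fourier transform of a function $D_0\in L^3(\R)$ supported in $(-\infty,0]$.

As $e^{-h_g}$ is bounded, the distribution $\hat H$ agrees on $\R\setminus Z$ with the locally bounded boundary function $A(i\xi)$. By~\eqref{eq:factor}, $a(\xi)A(i\xi)=B_0(i\xi)$ a.e. Let $D=\alpha*H$, and let $\hat\ph\in C_c^\infty(\R\setminus Z)$. Then $\ph*H\in L^2(\R)$, and so $\ph*D=\alpha*(\ph*H)=\ph*D_0$. Thus the spectrum of $D-D_0$ lies in $Z$, and
\[
 D(x)=\sum_{\beta\in Z}p_\beta(x)e^{i\beta x}\qquad\text{for a.e.\ }x>0,
\]
with polynomials $p_\beta$. These are constant because $D$ is bounded, and they are zero by Lemma~\ref{lem:abel}. By~\eqref{eq:A}, $D$ is continuous on $\hl$, so~\eqref{eq:wh} holds at every $x>0$.

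\emph{Step 3: conclusion.} By Lemma~\ref{lem:reduction}, $F=\mu*H$ satisfies $P_t^+F(x)=e^{-tE}F(x)$ for all $t,x>0$. It is continuous because $\mu$ has no atoms in $\hl$. Also $|F(x)|\le\|H\|_\infty\,\mu([0,x))$, which tends to $0$ as $x\to0^+$ if $\Psi$ is unbounded. Finally,
\[
 2g(\zeta)=\log\frac{|\Psi(\zeta)-E|}{\prod_j|\zeta^2-\lambda_j^2|}+N\log(1+\zeta^2)-\log(1+\Psi(\zeta)),
\]
so by~\eqref{eq:bd} the product $\lap F=\lap\mu\cdot A$ is the right-hand side of~\eqref{eq:lfN}. If all $\lambda_j$ are simple, \eqref{eq:asymp} follows from~\eqref{eq:keyasymp} for the measure $\mu*m$.
\end{proof}

\subsection{Almost every level}

Theorem~\ref{th:general}(b) follows from Proposition~\ref{prop:existence} and the next result. Its proof uses only the continuity of $\Psi$. We compare $\Psi$ with a monotone function, and we control the error by a weighted form of the Marcinkiewicz integral (see~\cite{stein}, Chapter~I).

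\begin{prop}
\label{prop:ae}
For almost every $E$ such that $N(E)<\infty$, all positive solutions of $\Psi(\lambda)=E$ are admissible.
\end{prop}

\begin{proof}
We discard the countably many values which $\Psi$ takes at strict local extrema. For the remaining $E$ with $N(E)<\infty$, each solution $\lambda$ is an interior point of an interval $J=[\zeta_0,\zeta_1]\subset\hl$ with rational endpoints, in which $\Psi-E$ has one strict sign to the left of $\lambda$ and the opposite strict sign to the right. It is enough to fix $J$ and to treat the pairs $(\lambda,E)$ for which $\Psi<E$ on the left. The other case follows by considering $-\Psi$. For $\zeta\in J$ let
\[
 \Psi_0(\zeta)=\min_{[\zeta,\zeta_1]}\Psi,\qquad\Psi_1(\zeta)=\max_{[\zeta_0,\zeta]}\Psi,\qquad \Delta=\Psi_1-\Psi_0 .
\]
The functions $\Psi_0\le\Psi\le\Psi_1$ are continuous, and $\Psi_0,\Psi_1$ are nondecreasing. For our pairs, $\Psi_1<E$ to the left of $\lambda$, $\Psi_0>E$ to the right of $\lambda$, and $\Psi_0(\lambda)=\Psi_1(\lambda)=E$. Let $\kappa=d\Psi_1$, a finite measure on $J$ without atoms. Since $\Psi_1$ maps $\kappa$-null sets to Lebesgue null sets, we may discard $\kappa$-null sets of $\lambda$. Put
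\[
 Q(\zeta)=\frac{\Psi_1(\zeta)-\Psi_1(\lambda)}{\zeta-\lambda}\,,\qquad w(r)=\Bigl(1+\sup_{s\ge r}\frac{\kappa([\lambda-s,\lambda+s])}s\Bigr)^{1/3}.
\]
The function $w$ is nonincreasing, $r^{1/3}w(r)$ is nondecreasing, and $Q(\zeta)\le w(|\zeta-\lambda|)^3$.

\emph{Step 1.} We claim that for $\kappa$-almost every $\lambda$ there is $c>0$ such that
\begin{equation}
\label{eq:Q}
 Q(\zeta)\ge c\,w(|\zeta-\lambda|)^2\qquad\text{for $\zeta$ near $\lambda$.}
\end{equation}
A finite family of intervals has a subfamily with the same union which covers no point more than twice. Hence a union $\Omega$ of open intervals $I$ with $\kappa(I)<\eps|I|$ satisfies $\kappa(\Omega)\le2\eps|\Omega|$. Similarly, a union $\Omega$ of open intervals with $\kappa(I)>\eps|I|$ satisfies $|\Omega|\le2\kappa(J)/\eps$. The first fact shows that $\liminf_{\zeta\to\lambda}Q(\zeta)>0$ for $\kappa$-almost every $\lambda$.

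Let $\Omega_n$ be the union of the open intervals with $\kappa(I)>8^n|I|/3$. Let $\Omega_n'$ be the union of the open intervals $I\subset\Omega_n$ with $\kappa(I)<4^n|I|$. Then
\[
 \kappa(\Omega'_n)\le2\cdot4^n|\Omega_n|\le12\cdot2^{-n}\kappa(J),
\]
so $\kappa$-almost every $\lambda$ lies outside $\Omega_n'$ for all $n\ge n_0(\lambda)$. Suppose that $n\ge n_0$ and $w(r)^3>1+8^n$. Then $(\lambda-3r/2,\lambda+3r/2)\subset\Omega_n$, and so $Q(\lambda\pm r)\ge4^n$. Taking the largest such $n$, we get~\eqref{eq:Q}. If there is no such $n$, then $w(r)^3\le1+8^{n_0}$, and~\eqref{eq:Q} follows from $\liminf Q>0$.

Put $\gamma_1(s)=\frac12\log Q(\lambda+s)$. By~\eqref{eq:Q}, $\gamma_1(\pm r)\ge\log w(r)-C$. Since $\Psi_1$ is monotone and $c\le Q\le w^3$, the left-hand side in Definition~\ref{def:adm}(ii) is at most $C+C\log w(r)\le Cw(r)$.

\emph{Step 2.} It remains to verify Definition~\ref{def:adm}(iii) for $\gamma_2=\gamma-\gamma_1$; condition~(i) then follows as well. Our levels $E$ belong to the closed set
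\[
 \Gamma=\R\setminus\bigcup_{\zeta\in J}(\Psi_0(\zeta),\Psi_1(\zeta)),
\]
and we may assume that $E$ is a density point of $\Gamma$. The intervals $(\Psi_0(\zeta),\Psi_1(\zeta))$ miss $\Gamma$ and shrink to $E$ as $\zeta\to\lambda$. Hence $\Delta\le\frac12|\Psi_1-E|$ near $\lambda$, and there
\[
 |\gamma_2(\zeta-\lambda)|=\frac12\left|\log\frac{\Psi(\zeta)-E}{\Psi_1(\zeta)-E}\right|\le\frac{\Delta(\zeta)}{|\Psi_1(\zeta)-E|}\le\frac12\,.
\]
Let $M$ be the uncentred maximal function of $\kappa$. It is in weak $L^1$, so $M^{2/3}$ is integrable over $J$. Since $Q\le M$ and $Q^{1/3}\le w$, for $\zeta$ near $\lambda$ we have
\[
 \frac{|\gamma_2(\zeta-\lambda)|}{|\zeta-\lambda|\,w(|\zeta-\lambda|)}\le\frac{\Delta(\zeta)M(\zeta)^{2/3}}{(\Psi_1(\zeta)-E)^2}\,\ind_{\{|\Psi_1(\zeta)-E|\ge2\Delta(\zeta)>0\}} .
\]
For fixed $\zeta$, the integral of the right-hand side over $E\in\R$ is at most $M(\zeta)^{2/3}$. By Fubini's theorem, the right-hand side is integrable over $\zeta\in J$ for almost every $E$.
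\end{proof}

\subsection{Nondecreasing exponents}
\label{subsec:monotone}

\begin{proof}[Proof of Theorem~\ref{th:monotone}]
Let $E=\Psi(\lambda)$. The positive solutions of $\Psi(\xi)=E$ form a point or an interval, so the case $\Psi'(\lambda)=0$ is covered by Proposition~\ref{prop:critical}. Suppose that $\Psi'(\lambda)>0$.

(a) The function $\hat k=q/(q+\Psi)$ has bounded variation on $\R$. Hence the Fourier transform of $x\,k(dx)$ is a finite measure, and $x\,k(dx)$ has a bounded density. This proves~\eqref{eq:A}. Moreover $N(E)=1$, $0<E<\Psi(\infty)$, and $\lambda$ is simple by monotonicity. We apply Theorem~\ref{th:general}(c) with $p=\sqrt{\lambda\Psi'(\lambda)/2}$.

(b) Let $S=\exp(h_{\ell_\lambda/2})$ be the exponential factor in~\eqref{eq:lf}. Since $\ell_\lambda$ is continuous and equal to zero at $\lambda$, we have $|S(i\lambda+1/x)|\to1$. By~\eqref{eq:asymp},
\[
 F_\lambda(x)=\imag\bigl(S(i\lambda+1/x)e^{i\lambda x}\bigr)+o(1).
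\]
The conjugate Poisson kernel $s/(s^2+\eta^2)$ differs from $s^{-1}\ind_{\{|s|>\eta\}}$ by at most $\eta/(s^2+\eta^2)$. Hence $\imag h_{\ell_\lambda/2}(i\lambda+1/x)-\thet_\lambda(x)\to0$.

(c) Replacing $X_t$ by $\lambda X_{t/E}$, we may assume that $\lambda=E=1$. We apply Lemma~\ref{lem:key} to the whole function $g$ of~\eqref{eq:g},
\[
 2g(\zeta)=\log|\Psi(\zeta)-1|-\log|\zeta^2-1|+\log(1+\zeta^2)-\log(1+\Psi(\zeta)),
\]
now with $Z=\{-1,0,1\}$, $\delta=1/4$, $w=1$ and $g_2=0$. Let $I\subset\hl$ be a Whitney interval. The last three terms have uniformly bounded variation on $I$, since $\Psi(2\zeta)\le4\Psi(\zeta)$. Let $I'$ be the interval of length $|I|/2$ adjacent to $I$ on the side of $1$. Then
\[
 \min_I|\Psi-1|\ge\int_{I'}\Psi'\ge\frac1{2K^2}\int_I\Psi',
\]
so the first term has variation at most $\log(1+2K^2)$. This is hypothesis~(ii) of the lemma. Hypothesis~(iii) is trivial at $0$. It holds at $\pm1$ because $|\Psi(1\pm r)-1|$ is comparable with $r\Psi'(1)$.

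On $[0,2]$ we have $\Psi\le4$ and $|\Psi(\zeta)-1|\ge\Psi'(1)|\zeta-1|/(2K)$. On $[2,\infty)$ the function $(\Psi-1)/(\Psi+1)$ is nondecreasing. Hence $e^{2g}\ge c\Psi'(1)$ with $c=c(K)>0$, and the lemma applies to $g-\frac12\log(c\Psi'(1))$ with $V=V(K)$. The bound follows, because $\mu$ is a probability measure and
\[
 \lap F_1(u)=\lap\mu(u)\,\frac{1+u}{1+u^2}\,\sqrt{\Psi'(1)/2}\;e^{-h_g(u)} .
\]

(d) If $\psi$ is a CBF, complete monotonicity is part of Theorem~1.1 of~\cite{k11}. For the converse we use three facts from Chapters~6 and~7 of~\cite{ssv}. A nonnegative function on $\hl$ is a CBF exactly when it extends holomorphically to $\C\setminus(-\infty,0]$, with nonnegative imaginary part in the upper half-plane. The nonzero CBFs are the functions
\begin{equation}
\label{eq:exprep}
 \exp\left(c+\int_0^\infty\left(\frac s{1+s^2}-\frac1{u+s}\right)\phi(s)\,ds\right),\qquad c\in\R,\ 0\le\phi\le1 .
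\end{equation}
Their reciprocals have the form $c_0+\int_{[0,\infty)}(u+r)^{-1}m(dr)$ with $c_0\ge0$ and $m\ge0$.

Suppose that $\sin(\lambda x+\thet)-F_\lambda(x)$ is completely monotone. Being bounded, it is the Laplace transform of a finite measure $\omega\ge0$ on $[0,\infty)$. A direct calculation gives
\[
 S(u)=\frac{\lambda^2+u^2}\lambda\,\lap F_\lambda(u)=\cos\thet+\frac{F_\lambda(0^+)}\lambda\,u+\frac1\lambda\int\frac{us-\lambda^2}{u+s}\,\omega(ds).
\]
Here $F_\lambda(0^+)=\lim_{u\to\infty}u\lap F_\lambda(u)\ge0$, and $S>0$ on $\hl$. So $S$ is a CBF, and it has the form~\eqref{eq:exprep}. Substituting $r=s^2$, we find that
\[
 e^{\ell_\lambda(\xi)}=|S(i\xi)|^2=\exp\left(2c+\int_0^\infty\left(\frac1{1+r}-\frac1{\xi^2+r}\right)\phi(\sqrt r)\,dr\right).
\]
This is again of the form~\eqref{eq:exprep} in the variable $\xi^2$, with a different constant. Passing to the reciprocal, we obtain
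\[
 \psi(s)=\psi(\lambda^2)+c_0(s-\lambda^2)+\int_{[0,\infty)}\frac{s-\lambda^2}{s+r}\,m(dr).
\]
The right-hand side has nonnegative imaginary part when $\imag s>0$, so $\psi$ is a CBF.
\end{proof}

\section{Examples}
\label{sec:examples}

\begin{exa}
Let $\Psi(\xi)=\xi^2+c(1-\cos\xi)$ with $c>0$, so that $X_t$ is a Brownian motion with added jumps $\pm1$. Let $\lambda_0\approx4.49$ be the positive point at which $\sin\xi/\xi$ is smallest, and let $c_0=-2\lambda_0/\sin\lambda_0\approx9.21$. If $c<c_0$, then $\dim\eig(E)=1$ for every $E>0$. If $c=c_0$, the same is true with one exception: $\eig(\Psi(\lambda_0))=\{0\}$. If $c>c_0$, then $\dim\eig(E)=N(E)$ for all $E>0$ other than the critical values of $\Psi$, and this number is at least $3$ on an interval of levels.
\end{exa}

\begin{exa}
\label{ex:gauss}
Let $\Psi(\xi)=1-e^{-\xi^2}$, so that $X_t$ is a Brownian motion subordinated by a Poisson process. The function $\ell_\lambda(\zeta)-\log(1+\zeta^2)$ is bounded and tends to $0$ at infinity. By~\eqref{eq:lf}, $u\lap F_\lambda(u)\to\lambda$ as $u\to\infty$, and so $\|F_\lambda\|_\infty\ge\lambda$. Thus the uniform bound $|F_\lambda|\le2$, valid in the setting of~\cite{k11}, has no analogue for general subordinate Brownian motions.
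\end{exa}

\begin{exa}
\label{ex:unimodal}
Suppose that the L\'evy measure has a density which is nonincreasing on $\hl$. Then $X_t$ either has transition densities or is a compound Poisson process with a jump density, so~\eqref{eq:A} holds. Writing the density as $m((|z|,\infty))$, we get
\[
 \Psi(\xi)=c\xi^2+2\int_0^\infty\left(s-\frac{\sin s\xi}\xi\right)m(ds),\qquad\int_0^\infty\min(s,s^3)\,m(ds)<\infty .
\]
By dominated convergence $\Psi\in C^1(\hl)$. Hence $\dim\eig(E)=N(E)$ for every $E>0$ other than $\Psi(\infty)$ and the critical values of $\Psi$.
\end{exa}

The last example rests on the fact, familiar from Fej\'er's divergent Fourier series, that a function with a small Fourier transform may have a large primitive.

\begin{proof}[Proof of Theorem~\ref{th:counter}]
For each $n\ge1$ choose a real $\ph_n\in C_c^\infty(\hl)$ and $x_n>0$ such that $|\hat\ph_n|\le2^{-n-3}$, while $I_n(x)=\int_0^x\ph_n$ satisfies $|I_n(x_n)|\ge2n+1$. One can take a small multiple of a translate of $(\chi(y/L)-\chi(y))/y$, where $\chi$ is an even cut-off function and $L$ is large. Indeed, the Fourier transform of this function is bounded uniformly in $L$, and its integral over $y<0$ is $-\log L$. For $\delta_n\in(0,1)$ to be chosen, put $S_0=1$ and
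\[
 S_n(u)=S_{n-1}(u)\left(1+\lap\ph_n\Bigl(\frac{u-i}{\delta_n}\Bigr)\right)\left(1+\lap\ph_n\Bigl(\frac{u+i}{\delta_n}\Bigr)\right).
\]
Each $S_n$ is the Laplace transform of a real finite measure $m_n$ on $[0,\infty)$. In $\real u\ge0$ we have $3/4\le|S_n|\le4/3$, and $S_n$ converges uniformly to a function $S$. Let $b_n(\xi)=|S_n(i\xi)|^{-2}\in\W$, and let $b(\xi)=|S(i\xi)|^{-2}$, an even continuous function.

\emph{Step 1: choice of $\delta_n$.} Fix $\delta_1,\dots,\delta_{n-1}$ and let $\delta=\delta_n\to0^+$. We have $m_n=m_{n-1}*(\delta_0+f_+)*(\delta_0+f_-)$, where $f_\pm(x)=\delta\ph_n(\delta x)e^{\pm ix}$ and $\delta_0$ is the Dirac measure. Let $s_0(x)=\ind_\hl(x)\sin x$. Integration by parts gives $\|f_+*f_-\|_1=O(\delta)$, and
\[
 (f_++f_-)*s_0(x)=I_n(\delta x)\sin x+O(\delta)
\]
uniformly in $x>0$. Hence, for $x=x_n/\delta+O(1)$,
\[
 m_n*s_0(x)=(1+I_n(x_n))\imag\bigl(e^{ix}S_{n-1}(i)\bigr)+o(1).
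\]
So $\|m_n*s_0\|_\infty>n$ if $\delta_n$ is small. The Laplace transforms of functions bounded by $n$ form a closed set under pointwise convergence on $\hl$, by weak* compactness. Also, each factor of the product tends to $1$ on $\hl$ as its parameter tends to $0$. Therefore, if $\delta_n$ decreases fast enough,
\begin{equation}
\label{eq:unbounded}
 \frac{S(u)}{u^2+1}\ \text{ is not the Laplace transform of a bounded function.}
\end{equation}

Next, let $\|f\|_*=\sum_{j\in\mathbf Z}\sup_{[j,j+1]}|f|$. For finite measures $m$ we have $\|m*f\|_*\le2\|m\|\|f\|_*$. Write
\[
 b_n(\xi)=b_{n-1}(\xi)\left(1+v\Bigl(\frac{\xi-1}\delta\Bigr)\right)\left(1+v\Bigl(\frac{\xi+1}\delta\Bigr)\right),
\]
where $v=|1+\hat\ph_n|^{-2}-1$ is a Schwartz function. The inverse Fourier transform of $(\xi^2-1)v((\xi\mp1)/\delta)$ is bounded by $C\delta^2/(1+\delta^2x^2)$. Consequently the inverse Fourier transform of $(\xi^2-1)(b_n-b_{n-1})$ has $\|\cdot\|_*$ norm $O(\delta)$. Given $\eps>0$, we can thus arrange, together with~\eqref{eq:unbounded}, that
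\[
 (\xi^2-1)(1-b(\xi))=\hat f(\xi)
\]
for a real even function $f$ with $\|f\|_*\le\eps$.

\emph{Step 2: the process.} Fix an even integrable function $\rho_0\ge\ind_{[-1/2,1/2]}$ whose Fourier transform is supported in $[-1/2,1/2]$. Put
\[
 \rho(x)=\sum_{j\in\mathbf Z}\rho_0(x-j-\tfrac12)\sup_{[j,j+1]}|f| .
\]
Then $\rho$ is even, $\rho\ge|f|$, $\hat\rho$ is supported in $[-1/2,1/2]$, and $\|\rho\|_1\le1/5$ if $\eps$ is small. Let $\nu=\rho+f\ge0$ and
\[
 \Psi(\xi)=\xi^2+\int_\R(1-\cos\xi z)\,\nu(z)\,dz,\qquad E=1+\hat\nu(0).
\]
The corresponding process has a Gaussian part, and hence transition densities. We have
\[
 \Psi(\xi)-E=(\xi^2-1)\,b(\xi)\,\tilde b(\xi),\qquad\tilde b(\xi)=1+\frac{\hat\rho(\xi)}{(1-\xi^2)b(\xi)}\ge\frac12\,.
\]
Since $(1-\xi^2)b=1-\xi^2+\hat f$ is locally in $\W$ on $\R$, we have $\log\tilde b\in\W$. The only positive solution of $\Psi(\lambda)=E$ is $1$, and $\Psi'(1)=2b(1)>0$.

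\emph{Step 3: absence of eigenfunctions.} Suppose that $H$ is a nonzero bounded solution of~\eqref{eq:wh} with $q=1$. Let $A,B$ be as in Section~\ref{subsec:upper}, and let $\sigma,g$ be as in~\eqref{eq:g}. The function $g$ is bounded, and it is locally in $\W$ on $\R\setminus\{\pm1\}$. So $e^{\pm h_g}$ are bounded, and they are continuous up to the imaginary axis except at $\pm i$. By Lemma~\ref{lem:boundary}, the function
\[
 R(u)=\begin{cases}e^{h_g(u)}A(u),&\real u>0,\\ e^{-h_g(-u)}B(u)/\sigma(u),&\real u<0,\end{cases}
\]
extends holomorphically to $\C\setminus\{\pm i\}$. By Lemma~\ref{lem:mean}, $|R(u)|\le C(r^{-1}+r^{-2})$, where $r=\dist(u,\{\pm i\})$. Hence $R$ is rational and vanishes at infinity. Its poles are simple, because $|R(u)|\le C/\real u$ for $\real u>0$. Also $R(-1)=0$, because $\sigma$ has a pole at $-1$. So $R(u)=c(1+u)/(1+u^2)$ with $c\ne0$.

As in the proof of Proposition~\ref{prop:existence}, the bounded function $F=\mu*H$ therefore satisfies~\eqref{eq:lfN} with $p=c$. Since $\log S$ is bounded and real on $\hl$, we have $S=\exp(-h_{(\log b)/2})$, and so
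\[
 \lap F(u)\exp\bigl(h_{(\log\tilde b)/2}(u)\bigr)=\frac{c\,S(u)}{u^2+1}\,.
\]
The exponential factor is the Laplace transform of a finite measure. This contradicts~\eqref{eq:unbounded}.
\end{proof}

\end{document}
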